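# Recurrent Reeb Flows And Non-Vanishing Of Elementary SFT Spectral Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaidez and Tanny showed that Hofer near-periodic systems have vanishing ESFT spectral gap, and hence the strong closing property. In the contact case, their proof assumes foundations for orbifold Gromov–Witten theory. We prove a stronger closing theorem, unconditionally, for all contact forms whose Reeb flow is recurrent in a Hofer sense: every positive perturbation supported away from the closed orbits creates a closed orbit through its support. We then show that gap vanishing does not extend to all systems. Every contact manifold of dimension at least seven has contact forms with positive gap, and $\mathbb{C}P^n$ has Hamiltonian diffeomorphisms with positive gap for $n\ge4$. This answers a question of Chaidez and Tanny in the negative.

## 1. Introduction

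Closing lemmas ask whether recurrent motion can be made periodic by a small perturbation. For Hamiltonian systems, this is possible in the $C^1$-topology by Pugh–Robinson [PR], and impossible in general in the smooth topology by Herman [He]. Irie [I1] proved a strong smooth closing lemma for all Reeb flows in dimension three.

In higher dimensions, such results are known only for special systems. These include ellipsoids, by Chaidez–Datta–Prasad–Tanny [CDPT] and Xue [X], and $\gamma$-rigid Hamiltonian diffeomorphisms, by Çineli–Seyfaddini [CS]. Chaidez–Tanny [CT] treated near-periodic systems using spectral gaps, and proposed these gaps as a route to the general problem. In this paper we strengthen their closing theorem, and we show that this route is blocked in high dimensions.

### 1.1. Conformal Hamiltonian Manifolds And Spectral Gaps

Following [CT], a *conformal Hamiltonian manifold* is an odd-dimensional manifold $Y$ with a closed, maximally non-degenerate 2-form $\omega$ and a 1-form $\theta$ such that
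$$\theta|_{\ker\omega}>0\qquad\text{and}\qquad d\theta=c\,\omega\quad\text{for a constant }c\ge0.$$
We always take $Y$ closed and connected. Contact manifolds have $c=1$, and mapping tori of symplectomorphisms have $c=0$.

The symplectization $\mathbb R_r\times Y$ has a symplectic form $\hat\omega$ that equals $dr\wedge\theta+\omega$ along $r=0$ and satisfies $\mathcal L_{\partial_r}\hat\omega=c\,\hat\omega$. The graph of a function $f$ is a conformal Hamiltonian manifold $Y_f$ with the same symplectization. For a contact form $\alpha$, it is $(Y,e^f\alpha)$.

We say that $Y$ has the *strong closing property* [I2] if, for each non-zero $f\ge0$, some $Y_{sf}$ with $s\in[0,1]$ has a closed orbit meeting $\operatorname{supp}(f)$. It is *Hofer near-periodic* if there are functions $u_i$ such that $Y_{u_i}$ has $T_i$-periodic Reeb flow and
$$\|u_i\|_{C^0}\to0\qquad\text{and}\qquad T_i\,\|u_i\|_{C^0}\to0 .$$
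The definition in [CT] lists only the second limit, but the proof there uses both.

When $[\omega]$ is rational, [CT] define an *ESFT spectral gap* $\mathfrak g_{\sigma,T}(Y)$ for each curve type $\sigma$ and period $T$. We recall the definition in Section 3.3. Let $\mathfrak g(Y)$ be the infimum over all $T$ and all $\sigma$ with at least one point constraint.

**Theorem** (Chaidez–Tanny [CT, §1.4]). *Let $Y$ be Hofer near-periodic with $[\omega]$ rational. If $c>0$, assume orbifold Gromov–Witten theory and orbifold neck stretching. Then $\mathfrak g(Y)=0$, and so $Y$ has the strong closing property.*

### 1.2. Closing For Recurrent Reeb Flows

Let $(Y,\alpha)$ be a contact manifold. We write $\phi^t$ for its Reeb flow, acting on each level of the symplectization.

**Definition 1.1.** The form $\alpha$ is *Hofer recurrent* if there are constants $0<a<b$ with the following property. For every $\epsilon>0$ there are a time $T\ge1$ and a Hamiltonian $E_s$, supported in $\{|r|<b\}$, such that
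$$\int_0^1\max|E_s|\,ds<\epsilon\qquad\text{and}\qquad\text{the time-one map of $E$ equals $\phi^T$ on }\{|r|\le a\}.$$

No periodic approximation is required. Hofer near-periodic forms are Hofer recurrent, and so are forms with $\phi^{T_i}\to\operatorname{Id}$ in $C^1$ for some $T_i\to\infty$ (Lemma 2.1).

**Theorem A.** *Let $\alpha$ be Hofer recurrent and let $f\ge0$ be a non-zero smooth function. Then $\alpha$ or $e^f\alpha$ has a closed Reeb orbit meeting $\operatorname{supp}(f)$.*

Thus, if $\alpha$ has no closed orbit through the support, then $e^{sf}\alpha$ has one for *every* $s>0$, rather than for some $s$. The theorem needs no filling, no orbifolds and no virtual techniques.

**Remark 1.2.** Theorem A is the contact counterpart of the theorem of Çineli–Seyfaddini [CS], which has the same form of conclusion for Hamiltonian diffeomorphisms. We borrow their upper triangular argument (Lemma 2.2). Stalljohann [St] finds orbits through the support for small perturbations of Zoll forms. We do not know whether every Hofer recurrent form is near-periodic.

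### 1.3. Non-Vanishing Of Spectral Gaps

The ideal version of the Chaidez–Tanny theorem would have no dynamical hypothesis at all. They ask in [CT, §1.6] whether $\mathfrak g(Y)=0$ for the mapping torus of every Hamiltonian diffeomorphism of $\mathbb CP^n$, noting that the methods of Hutchings [Hu] and Edtmair [Ed] give this for $n=1$. Irie [I3, §7.1] showed that the growth estimate behind the three-dimensional argument fails in higher dimensions. We show that the statement itself fails.

**Theorem B.** *Let $Y$ be a conformal Hamiltonian manifold with $[\omega]$ rational. Suppose that $\dim Y\ge9$, or that $Y$ is contact and $\dim Y=7$.*

*(a) There are arbitrarily $C^0$-small functions $f$ with $\mathfrak g(Y_f)>0$.*

*(b) If $\dim Y\ge9$ and $Y$ is periodic, then there are a constant $C>0$ and a smooth family $f_\tau$ with $f_0=0$ such that $\mathfrak g(Y_{f_\tau})\ge C\tau$ for all small $\tau>0$.*

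Applying (b) to the mapping torus of the identity and to the round sphere gives the following.

**Corollary C.** *For $n\ge4$, there are Hamiltonian diffeomorphisms of $\mathbb CP^n$, arbitrarily $C^\infty$-close to the identity, whose mapping tori have $\mathfrak g>0$. For $n\ge5$, there are strictly convex hypersurfaces in $\mathbb C^n$, arbitrarily $C^\infty$-close to the round sphere, with $\mathfrak g>0$.*

Part (b) also shows that the linear bound on the gap in terms of the Hofer distance to a periodic system [CT, §5.4] has the optimal order.

*Proof Sketch.* We insert an invariant region on which the flow is the product of a torus rotation and a hyperbolic geodesic flow. We stretch the neck around a thin neighborhood of this region. By an index count, a curve through a generic point must have an end on an orbit that is constant in the hyperbolic factor. Such an orbit is far from parallel to the flow. It therefore costs a definite amount of area, however thin the neighborhood is.

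The index count adapts the Viterbo–Eliashberg obstruction to negatively curved Lagrangians [EGH, Thm 1.7.5]; see also Cieliebak–Mohnke [CM]. For a related use of Anosov flows to rule out holomorphic curves, see Beiner [Be].

### 1.4. Towards General Closing Properties

Theorem B obstructs the spectral gap criterion. It is not a counterexample to the strong closing property, which we do not decide in general. Our construction also does not reach dimension five, or mapping tori of dimension seven. In particular, we leave the question of Chaidez–Tanny open for $\mathbb CP^2$ and $\mathbb CP^3$.

**Outline.**

- In **Section 2**, we prove Theorem A.
- In **Section 3**, we introduce hyperbolic bands and show that they force a positive gap.
- In **Section 4**, we construct hyperbolic bands and prove Theorem B.

Section 2 is independent of the other two, and its notation is local to it.

## 2. Closing For Recurrent Reeb Flows

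Let $(Y,\alpha)$ have dimension $2n+1$, and let $W=\mathbb R\times Y$ with $\hat\omega=d(e^r\alpha)$. Our conventions are
$$\iota_{X_H}\hat\omega=-dH\qquad\text{and}\qquad\mathcal A_H(\gamma)=\int_0^1H_t(\gamma(t))\,dt-\int_\gamma e^r\alpha .$$
Thus $e^r$ generates $\phi^t$.

### 2.1. Examples Of Recurrence

**Lemma 2.1** (Recurrence). *The form $\alpha$ is Hofer recurrent if it is Hofer near-periodic, or if $\phi^{T_i}\to\operatorname{Id}$ in $C^1$ for some $T_i\to\infty$.*

*Proof.* Suppose that $e^u\alpha$ is $T$-periodic and that $d=\|u\|_{C^0}$ and $Td$ are small. If $T<1$, replace $T$ by a multiple in $[1,2]$. The flow $\phi_u^t$ of $e^{r-u}$ satisfies $\phi_u^T=\operatorname{Id}$. So the isotopy $\phi^{Ts}\circ\phi_u^{-Ts}$ ends at $\phi^T$. It moves $r$ by at most $2d$, and its Hamiltonian is
$$Te^r\big(1-e^{-u\circ\phi^{-Ts}}\big).$$
Multiply this by a cutoff equal to $1$ on $\{|r|\le2\}$ and supported in $\{|r|<3\}$. The result has norm $O(Td)$ and satisfies Definition 1.1 with $a=1$ and $b=3$.

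In the second case, use a Weinstein neighborhood of the diagonal. Over $\{|r|\le3\}$, the graph of $\phi^{T_i}$ is the graph of a $C^1$-small closed 1-form. This form is exact because $\phi^{T_i}$ preserves $e^r\alpha$. Cut off a $C^2$-small primitive as above and scale it linearly to zero. The resulting graphs define the required isotopy. ∎

### 2.2. Low Energy Floer Homology

We use Floer homology in a short action window, in the spirit of Chekanov [Ch].

Fix a cylindrical almost complex structure $J$ on $W$ and a number $b_1>0$. We only consider Hamiltonians $H_t$ that are locally constant on $\{|r|\ge b_1\}$, and compatible structures $J_t$ that equal $J$ there. Floer solutions are $J$-holomorphic in that region. By the monotonicity lemma, there is $\hbar>0$, depending only on $J$ and $b_1$, such that every solution with energy below $\hbar$ and limits in $\{|r|\le b_1\}$ stays in $\{|r|\le b_1+1\}$. There are no sphere bubbles, since $W$ is exact.

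Let $I$ be an interval of length less than $\hbar$. Call $H$ *regular* if its 1-periodic orbits with action in $\bar I$ are non-degenerate. The classical construction [FHS, SZ] then gives a Floer homology $HF^I(H)$ over $\mathbb Z/2$, generated by the orbits with action in $I$. For regular $K\ge H$, monotone homotopies give continuation maps $HF^I(K)\to HF^I(H)$, and these are compatible with composition.

**Lemma 2.2** (Triangularity; cf. [CS]). *Let $K\ge H$ be regular. Suppose that they have the same orbits with action in $\bar I$, and that they agree near these orbits. Then $HF^I(K)\to HF^I(H)$ is an isomorphism.*

*Proof.* Use a linear homotopy. Each common orbit gives a stationary solution, which is cut out transversely. Every other solution strictly lowers the action. The chain map is therefore triangular with ones on the diagonal. ∎

### 2.3. Proof Of Theorem A

Suppose that neither $\alpha$ nor $e^f\alpha$ has a closed orbit meeting $\operatorname{supp}(f)$. Take $a<b$ from Definition 1.1 and set $b_1=b+1+\max f$.

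**Step 1. Choice of constants.** Choose a ball $B\subset Y$ and constants $\eta\in(0,1)$ and $c_1\in(0,b-a)$ such that
$$f\ge c_1\quad\text{on }\phi^{-s}(B)\quad\text{for }0\le s\le\eta .$$
Fix the following functions.

- A function $G:Y\to[0,1]$ supported in $B$, with maximum $1$.
- A function $m_0(r)$ equal to $-r^2$ for $|r|\le a/2$ and to $-a^2$ for $|r|\ge a$.
- A cutoff $\vartheta(r)$ equal to $1$ for $|r|\le a/2$ and supported in $|r|<a$.

Let $\kappa>0$ be small in terms of these data and $\hbar$, and put
$$m=\kappa m_0,\qquad w=\kappa^2,\qquad\epsilon=w/100 .$$
Only now apply Definition 1.1 with this $\epsilon$. We obtain $T$ and $E_s$, with flow $\psi_s$.

**Step 2. A loop on the collar.** Choose $\tau:\mathbb R\to\mathbb R$ with $\tau(0)=0$ and $\tau(t+1)=\tau(t)+T$, such that $\tau'\ge\eta$ everywhere and $\tau'=\eta$ on $[0,1-\epsilon]$. Choose a non-decreasing $\beta:[0,1]\to[0,1]$ that vanishes on $[0,1-\epsilon]$ and equals $1$ near $1$. Choose $\chi(r)$ with
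$$\chi=e^r\text{ on }[-b,b],\qquad0<\chi'\le e^r\text{ on }(-b-1,b+1),\qquad\chi'=0\text{ elsewhere}.$$
Let $g_t$ be the flow of the 1-periodic Hamiltonian
$$L_t=-\tau'(t)\chi+\beta'(t)\,E_{\beta(t)}\circ\phi^{\tau(t)} .$$
On $\{|r|\le b\}$ we have $g_t=\phi^{-\tau(t)}\circ\psi_{\beta(t)}$. Hence $g_1=\operatorname{Id}$ on the collar $\{|r|\le a\}$.

The orbits $g_t(x)$ through this collar form a connected family, so they have a common action $a_0$. This number does not depend on the values of $\chi$ outside $[-b,b]$. Each of $\chi(\pm(b+1))$ can be prescribed in an interval of length at least $e^{-b}-e^{-b-1}$. Since $T\ge1$, we can arrange that the numbers
$$c_\pm=-\kappa a^2-T\chi(\pm(b+1))\qquad\text{satisfy}\qquad|c_\pm-a_0|>2w .$$
We work in the window $I=(a_0-w,a_0+w)$.

**Step 3. The two Reeb flows.** Let $h_t=m-\tau'(t)\chi$ and define
$$H_t(r,y)=h_t(r)\qquad\text{and}\qquad K_t(r,y)=h_t(r-f(y)).$$
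For small $\kappa$ we have $h_t'\le-\frac12\tau'\chi'$. Therefore
$$K_t-H_t\ge\tfrac12\tau'(t)\big(\chi(r)-\chi(r-f)\big)\ge0 .$$
For $t\le1-\epsilon$ we have $g_t=\phi^{-\eta t}$ on the collar, and so
$$K_t-H_t\ge\tfrac12\eta e^{-a}(1-e^{-c_1})\ge2w\qquad\text{on }g_t([-a,a]\times B).\tag{2.1}$$

The constant orbits of $H$ and $K$ have action $c_\pm\notin\bar I$. The other orbits of $H$ and $K$ project to closed Reeb orbits of $\alpha$ and $e^f\alpha$, respectively. By assumption, they lie in the open set $\mathbb R\times(Y\setminus\operatorname{supp}f)$, where $H=K$.

So $H$ and $K$ have the same compact set of orbits with action in $\bar I$. Adding the same small generic function, supported near this set, makes both regular. By Lemma 2.2,
$$HF^I(K)\to HF^I(H)\quad\text{is an isomorphism.}\tag{2.2}$$

**Step 4. Comparison Hamiltonians.** Choose Morse–Smale functions $\nu_0$ and $\nu_1$ on $Y$ that are $\epsilon$-close in $C^2$ to $0$ and $2wG$, respectively. Set
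$$\mu_i=m+\vartheta\nu_i\qquad\text{and}\qquad A^i_t=L_t+\mu_i\circ g_t^{-1}.$$
These Hamiltonians are 1-periodic, because $\mu_i$ is constant outside the collar. They satisfy the following bounds, up to the arbitrarily small perturbation made in Step 3.

- For $t\le1-\epsilon$, we have $A^i_t-H_t=(\vartheta\nu_i)\circ g_t^{-1}$. Hence $|A^0_t-H_t|\le\epsilon$, and $A^1_t\le K_t+\epsilon$ by (2.1).
- For $t\ge1-\epsilon$, we have $|A^i_t-H_t|\le\beta'(t)\max|E_{\beta(t)}|+1$.
- For all $t$, we have $A^0_t\le A^1_t+2\epsilon$.

Thus there is a positive periodic function $e(t)$ with $\int_0^1e<w/4$ such that
$$A_+=A^0+e,\qquad A_*=A^1-e,\qquad A_-=A^0-2e$$
satisfy
$$A_+>H>A_-\qquad\text{and}\qquad K>A_*>A_- .\tag{2.3}$$

Let $U=\{|r|\le a/2\}$. The orbits of these three Hamiltonians that stay in $g_t(U)$ are the loops $g_t(x)$, where $x$ is a critical point of $\mu_i|_U$. We call them *central*. They are non-degenerate. A small perturbation outside $g_t(U)$ makes $A_\pm$ and $A_*$ regular and preserves (2.3).

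For these three Hamiltonians, choose $J_t=(g_t)_*J$ on $g_t(\{|r|\le a\})$. Perturbations needed for transversality will be too small to affect what follows.

**Step 5. The central summand.** Let $u$ be a Floer or continuation solution for $A_\pm,A_*$ whose limits have action in $I$. Suppose that one limit is central. We claim that $u(s,t)\in g_t(U)$ for all $(s,t)$.

Put $v=g_t^{-1}u$. Where $v$ lies in the collar, it solves Floer's equation for the fixed structure $J$ and a Hamiltonian vector field of $C^1$-size $O(\kappa)$. Its energy is at most $2\kappa^2$. The small-energy gradient estimate is local in the target, and it gives $|\nabla v|=O(\kappa)$ at all points mapped into $U$. The constants here are independent of $T$ and $E$.

Hence any loop $v(s,\cdot)$ that meets $\{|r|\le a/4\}$ has length $O(\kappa)$. The action of the corresponding loop $u(s,\cdot)$ is
$$a_0-\kappa\,r(v(s,0))^2+O(\kappa^2).$$
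The action is monotone in $s$, so it lies in $I$. This forces $r=O(\sqrt\kappa)$ along the loop. The claim follows by continuity in $s$, starting from the central limit.

The central orbits with action in $I$ therefore span a direct summand of each of the three complexes. The continuation maps between these complexes respect the splittings. They also preserve the Morse index on the central summands, since the solutions consist of short loops.

For $C^2$-small Morse–Smale Hamiltonians, low energy Floer solutions are regular gradient lines [SZ, HS]. On $U$ we have $\mu_i=-\kappa r^2+\nu_i$. So the central summand is the Morse complex of $\nu_i$ in the corresponding window, shifted up by one degree. There are two cases.

- For $A_\pm$, all critical points lie in the window, and the central homology is $H_{*-1}(Y)$. The map $HF^I(A_+)\to HF^I(A_-)$ is the identity on it, because $A_+-A_-$ depends only on $t$ on $g_t(U)$.
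- For $A_*$, the central homology is $H_{*-1}(Y')$, where $Y'=\{\nu_1-\int e<w\}$. This is a proper open subset of $Y$, since $\max\nu_1\ge2w-\epsilon$. So the central homology vanishes in degree $2n+2$.

**Step 6. Conclusion.** Let $z\in HF^I(A_-)$ be the central class corresponding to $[Y]$. It has degree $2n+2$ and comes from $HF^I(A_+)$. By (2.3) it comes from $HF^I(H)$, and by (2.2) it comes from $HF^I(K)$. By (2.3) again, it comes from $HF^I(A_*)$. But the central homology of $A_*$ vanishes in degree $2n+2$. This contradiction proves Theorem A. ∎

## 3. Hyperbolic Bands

### 3.1. The Model

Let $Z$ be a closed oriented hyperbolic 3-manifold, and let $\zeta$ be the canonical contact form on its unit cotangent bundle $S^*Z$. The Reeb flow is the geodesic flow. It preserves the splitting of $\xi=\ker\zeta$ into the oriented Lagrangian subbundles $E^u$ and $E^s$.

Fix $k\ge1$ and let $N=\mathbb T^k\times S^*Z$, where $\mathbb T^k=\mathbb R^k/\mathbb Z^k$. Let $\lambda_1,\dots,\lambda_k$ be the coordinate 1-forms of the torus, and put $\lambda_{k+1}=\zeta$. Let $R_1,\dots,R_k$ be the coordinate vector-fields, and let $R_{k+1}$ generate the geodesic flow. We identify
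$$T^*\mathbb T^k\times(T^*Z\setminus Z)=\big(\mathbb R^k\times(0,\infty)\big)_p\times N,\qquad\Omega=d\Big(\sum_ip_i\lambda_i\Big).$$
This manifold has dimension $2k+6$. Its tangent bundle is the $\Omega$-orthogonal sum $\Pi\oplus\xi$, where $\Pi$ is spanned by the $\partial_{p_i}$ and the $R_i$.

**Definition 3.1.** A *hyperbolic band* of radius $\delta$ and slope $\tau>0$ in $Y$ consists of the following data.

- A round $k$-disk $\Delta\subset\mathbb R^k\times(0,\infty)$ of radius $\delta$, lying in a hyperplane $p_1+\tau p_{k+1}=\text{const}$.
- A symplectic embedding of a neighborhood of $\Delta\times N$ into $(\mathbb R\times Y,\hat\omega)$ that maps $\Delta\times N$ into $0\times Y$.

**Theorem 3.2** (Band Estimate). *If $[\omega]$ is rational and $Y$ has a hyperbolic band of radius $\delta$ and slope $\tau$, then*
$$\mathfrak g(Y)\ \ge\ E_0:=\frac{\delta\tau}{2\sqrt{1+\tau^2}} .$$

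To prove this, we thicken $\Delta$ to an arbitrarily thin ellipsoid of revolution with equatorial disk $\Delta$. Write it as
$$D=\{p^0+q\ :\ q\cdot Qq\le1\},\qquad\text{and set}\qquad V=D\times N .$$
Let $h(\ell)=\max\{q\cdot\ell:q\cdot Qq\le1\}$. This is a norm on $\mathbb R^{k+1}$. On $\partial V$, put
$$\omega_V=\Omega|_{\partial V},\qquad\Lambda=\sum_iq_i\lambda_i,\qquad R=\sum_i(Qq)_iR_i .$$
Since $Qq\cdot dq=0$ on $\partial D$, we have $\iota_R\omega_V=\iota_Rd\Lambda=0$ and $\Lambda(R)=1$. So $(\omega_V,\Lambda)$ is a stable Hamiltonian structure with Reeb vector-field $R$.

The coordinate $q$ is constant along the Reeb flow. A closed orbit $\gamma$ of period $t$ has a *period vector* $\ell=tQq$, whose entries are $\ell_i=\int_\gamma\lambda_i$. The first $k$ entries are integers. The last entry is zero or the signed length of a closed geodesic. We call $\gamma$ *toral* if $\ell_{k+1}=0$ and *geodesic* otherwise.

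**Lemma 3.3** (Boundary Orbits). *The structure $(\omega_V,\Lambda)$ is Morse–Bott. An orbit with period vector $\ell$ has period $h(\ell)$. Geodesic orbits come in families of dimension $k$, and toral orbits have period at least $2E_0$.*

*Proof.* The vector $\ell$ is an outward normal of $D$ at $p^0+q$. So it determines $q$, and the period is $q\cdot\ell=h(\ell)$. The period vectors form a discrete set, and hence so do the periods.

The orbits with a given $\ell$ fill $\{p^0+q\}\times N$ in the toral case. In the geodesic case they fill finitely many tori $\{p^0+q\}\times\mathbb T^k\times(\text{closed geodesic})$. The form $\omega_V$ has constant rank on each of these manifolds. The linearized flow is
$$(\dot q,v)\longmapsto\Big(\dot q,\ d\Phi_t(v)+t\sum_i(Q\dot q)_iR_i\Big),\tag{3.1}$$
where $\Phi_t$ is the flow on $N$ at fixed $q$. The map $d\Phi_t$ fixes each $R_i$ and preserves $\xi$. Thus a fixed vector of the return map has $\dot q=0$. In the geodesic case, hyperbolicity also shows that it has no $\xi$-component. This is the Morse–Bott condition.

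Finally, a toral orbit has $\ell=(j,0)$ with $j\in\mathbb Z^k\setminus0$. Since $\Delta\subset D$, the number $h(\ell)$ is at least $\delta$ times the distance from $\ell$ to the line spanned by $(1,0,\dots,0,\tau)$. The square of this distance is
$$|j|^2-\frac{j_1^2}{1+\tau^2}\ \ge\ \frac{\tau^2}{1+\tau^2}. \qquad∎$$

### 3.2. Curves Through A Generic Point

Scaling $q$ by $1+s$ gives a collar of $\partial V$ on which $\Omega=\omega_V+d(s\Lambda)$. Let $\hat V=V\cup([0,\infty)\times\partial V)$.

Choose an almost complex structure $J_0$ on $\hat V$ with the following properties. It preserves $\Pi$ and $\xi$, it is compatible with $\Omega$ on $V$, and it is cylindrical for $(\omega_V,\Lambda)$ on the collar and the end. These conditions are consistent. Indeed, on the collar, $\Omega$ restricts to $(1+s)\omega_V$ on $\Pi\cap\ker\Lambda$ and to $p_{k+1}d\zeta$ on $\xi$.

The form $d\zeta$ is non-negative on $J_0$-complex lines. So $J_0$ also tames
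$$\Omega'=\Omega+p^0_{k+1}\,d\zeta\qquad\text{on }V .$$
Let $J$ be a generic $\Omega$-compatible perturbation of $J_0$, supported in an open set $O\subset V$ away from the collar. We take it small enough to tame $\Omega'$. For a finite energy $J$-holomorphic curve $u$ in $\hat V$, define
$$E(u)=\int_{u^{-1}(V)}u^*\Omega+\int_{u^{-1}(\hat V\setminus V)}u^*\omega_V .$$

We use three standard facts about curves with Morse–Bott ends [Bo, W1, W2]. First, every connected non-constant curve covers a simple one. Second, for generic $J$, the simple curves meeting $O$ form countably many manifolds whose dimensions are their Fredholm indices. Third, a connected curve of genus $g$ with unconstrained ends $\gamma_1,\dots,\gamma_d$ has index
$$\operatorname{ind}(u)=k(2-2g-d)+2c_1(u)+\sum_i\Big(\operatorname{RS}(\gamma_i)+\tfrac12\dim S_i\Big).\tag{3.2}$$
Here $k=\frac12\dim V-3$, and $S_i$ is the family of unparametrized orbits containing $\gamma_i$. The Robbin–Salamon indices and the relative Chern number are computed in the same trivializations.

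**Lemma 3.4** (Index). *If all ends of $u$ are geodesic, then $\operatorname{ind}(u)\le k(2-2g)$.*

*Proof.* The global frame of $\Pi$ and the oriented Lagrangian subbundle $E^u\subset\xi$ trivialize the determinant line of $TV$. Along each end, use constant frames in $\Pi$, together with an oriented frame of $E^u$ and the dual frame of $E^s$. With these choices, $c_1(u)=0$.

By (3.1), the linearized flow on $\ker\Lambda$ is a direct sum of two paths. On $\xi$ it has the form $\operatorname{diag}(A_t,A_t^{-\top})$. This path is unchanged under conjugation by the anti-symplectic involution $\operatorname{diag}(\operatorname{Id},-\operatorname{Id})$, which reverses the index. So its index is zero. On $\Pi\cap\ker\Lambda$, which has rank $2k$, the path is a linear shear, with index at most $k/2$.

Each end therefore contributes at most $k/2+k/2=k$ to the sum in (3.2). This cancels the term $-kd$. ∎

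**Proposition 3.5** (Area Bound). *There is a point $P\in O$ such that every connected, non-constant, finite energy curve $u$ through $P$ has $E(u)\ge E_0$.*

*Proof.* Consider the simple curves that meet $O$, have only geodesic ends, and carry one marked point. By Lemma 3.4, they form countably many manifolds of dimension at most $2k+2$. Since $\dim V=2k+6$, Sard's theorem gives a point $P\in O$ on none of these curves. Passing to the underlying simple curve shows that every $u$ through $P$ has a toral end.

Let $\ell(\gamma)$ range over the period vectors of the ends of $u$. Put
$$A=\sum_\gamma h(\ell(\gamma))\qquad\text{and}\qquad B=p^0_{k+1}\sum_\gamma\ell_{k+1}(\gamma).$$
By Lemma 3.3, $A\ge2E_0$. For $i\le k$ the form $\lambda_i$ is closed, so $\sum_\gamma\ell_i(\gamma)=0$. Stokes' theorem now gives
$$E(u)=\sum_\gamma(p^0+q)\cdot\ell(\gamma)=A+B\qquad\text{and}\qquad p^0_{k+1}\int u^*d\zeta=B .$$
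The form $\Omega'$ on $V$ and the form $\omega_V+p^0_{k+1}d\zeta$ on the end are non-negative on $J$-complex lines. Hence $A+2B\ge0$, and so
$$E(u)=\tfrac12A+\tfrac12(A+2B)\ge E_0 .\qquad∎$$

Note that $E_0$ does not depend on the thickness of $D$, the genus of $u$, or the periods of its ends.

### 3.3. Proof Of Theorem 3.2

We recall the definition of the gaps from [CT, §4]. A curve type $\sigma$ specifies a genus bound, a relative homology class and a number of point constraints. Let $X$ be a conformal symplectic cobordism with Morse–Bott ends. The energy of a curve in its completion is its symplectic area in $X$ plus the integrals of the Hamiltonian 2-forms $\omega_\pm$ over the ends. The gaps are defined in three stages.

1. Fix a compatible almost complex structure and a set of points. Take the infimum of the energy over curves of type $\sigma$ through these points, with no constant components, whose positive ends have total period at most $S$. Then $\mathfrak g_{\sigma,S}(X)$ is the supremum over all structures and points.
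2. The number $\mathfrak g_{\sigma,T}([-\epsilon,0]\times Y)$ is the supremum of $\mathfrak g_{\sigma,S}(X)$ over $S>T$ and over the regions $X\subset[-\epsilon,0]\times Y$ that lie between two Morse–Bott graphs.
3. The number $\mathfrak g_{\sigma,T}(Y)$ is the limit as $\epsilon\to0$.

Fix $\epsilon>0$, a period $S>T$, and a type $\sigma$ with at least one point constraint. Non-degenerate graphs are dense [CT, §2.4]. So we can choose $X$ as in stage 2 containing $[-2\epsilon/3,-\epsilon/3]\times Y$.

Take $D$ so thin that the band embedding maps $V$ into $\{|r|<\epsilon/6\}$. Translating by $-\epsilon/2$ gives a symplectic embedding
$$(V,e^{-c\epsilon/2}\Omega)\longrightarrow\operatorname{int}(X).$$
Take $J$ and $P$ from Proposition 3.5. Extend $J|_V$ to a compatible structure on the completion of $X$ that is cylindrical outside $X$. Let $J_j$ be obtained by stretching a neck of length $j$ along $\partial V$. Use $P$ as the first point constraint.

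Suppose that $E_1>\mathfrak g_{\sigma,S}(X)$. For each $j$, there is a $J_j$-holomorphic curve of type $\sigma$ through $P$ with energy less than $E_1$. Let $u_j$ be its component through $P$. Since $J_j$ is cylindrical outside $X$, all components have non-negative energy, and the negative ends of $u_j$ have total period at most $S$ [CT, §3.2]. So the energy of $u_j$ is less than $E_1$, and its genus and number of punctures are bounded independently of $j$.

By Lemma 3.3, SFT compactness for splitting along a stable Morse–Bott hypersurface applies [BEHWZ, §10]. A subsequence of $u_j$ converges to a holomorphic building. The components of the building have non-negative energies, whose sum is the limit of the energies of $u_j$. One component is a non-constant curve $u$ in $\hat V$ through $P$. By Proposition 3.5,
$$E_1\ \ge\ e^{-c\epsilon/2}E(u)\ \ge\ e^{-c\epsilon/2}E_0 .$$
Thus $\mathfrak g_{\sigma,T}([-\epsilon,0]\times Y)\ge e^{-c\epsilon/2}E_0$. Letting $\epsilon\to0$ proves the theorem. ∎

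## 4. Constructing Bands

We fix a closed oriented hyperbolic 3-manifold $Z$ that fibers over the circle [J]. It is parallelizable, so the Gromov–Lees theorem gives a Lagrangian immersion $Z\to\mathbb C^3$. We may assume that it has only transverse double points.

We also use the following fact from Audin–Lalonde–Polterovich [ALP, §1.2]. If one closed manifold has a Lagrangian immersion in $\mathbb C^l$, and another has a Lagrangian embedding in $\mathbb C^m$ with $m\ge1$, then their product has a Lagrangian embedding in $\mathbb C^{l+m}$. After scaling, $\mathbb T^{n-3}\times Z$ is therefore a Lagrangian submanifold of any ball in $\mathbb C^n$, for $n\ge4$.

### 4.1. Bands From Lagrangians

**Lemma 4.1** (Bands). *Suppose that a neighborhood of the zero section in $T^*(\mathbb T^k\times Z)$ embeds symplectically in $\mathbb R\times Y$, so that $\{p_1=0\}$ maps into a graph $Y_u$. Then there are $\delta>0$ and a smooth family $f_\tau$ with $f_0=u$ such that $Y_{f_\tau}$ has a hyperbolic band of radius $\delta$ and slope $\tau$, for all small $\tau>0$.*

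*Proof.* Let $p'=(p_2,\dots,p_k)$, and recall that $p_{k+1}$ is the norm on $T^*Z$. For small $\delta$, choose a function $F$ on $T^*(\mathbb T^{k-1}\times Z)$, supported close to the zero section, with
$$F=p_{k+1}\qquad\text{near}\qquad\{|p'|\le\delta,\ \ \delta\le p_{k+1}\le3\delta\}.$$
Replace the piece $\{p_1=0\}$ of $Y_u$ by $\{p_1+\tau F=0\}$. This is a smooth, compactly supported deformation of $Y_u$. For small $\tau$, it is therefore a graph $Y_{f_\tau}$. It contains $\Delta\times N$, where $\Delta$ is the disk of radius $\delta$ centered at $(-2\delta\tau,0,\dots,0,2\delta)$ in the hyperplane $p_1+\tau p_{k+1}=0$. ∎

**Lemma 4.2** (Trivial Tubes). *Let $\dim Y=2n+1\ge3$. There are arbitrarily $C^0$-small functions $u$ for which $\mathbb R\times Y$ contains a symplectically embedded copy of*
$$\big((-\epsilon,\epsilon)_p\times S^1_t\times B^{2n},\ dp\wedge dt+\omega_{\rm std}\big)\qquad\text{with}\qquad\{p=0\}\subset Y_u .$$
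*Here $\epsilon>0$ and the ball $B^{2n}$ depend on $u$. If $Y$ is periodic, we may take $u=0$.*

*Proof.* By Poincaré recurrence, we can close up a Reeb arc to an embedded loop $\Gamma$ on which $\theta$ is positive. The annulus $\mathbb R\times\Gamma$ is symplectic, and its normal bundle is trivial. The symplectic neighborhood theorem gives the model near $0\times\Gamma$, with $\Gamma=0\times S^1\times0$ and with $\partial_r$ parallel to $\partial_p$ along $\Gamma$. Near $\Gamma$, the hypersurface $\{p=0\}$ is then the graph of a function vanishing on $\Gamma$. Cutting this function off close to $\Gamma$ gives $u$.

If $Y$ is periodic, take a free orbit of the circle action. The form $\omega$ is basic, so the orbit has a neighborhood $S^1\times B^{2n}$ in $Y$ on which $\omega=\omega_{\rm std}$. Now apply the coisotropic neighborhood theorem. ∎

### 4.2. Proof Of Theorem B

**Dimension at least nine.** Here $n\ge4$. Take a tube from Lemma 4.2 and a Lagrangian $\mathbb T^{n-3}\times Z\subset B^{2n}$. The product of $(-\epsilon,\epsilon)\times S^1$ with a Weinstein neighborhood of this Lagrangian satisfies the hypothesis of Lemma 4.1, with $k=n-2$. By Theorem 3.2,
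$$\mathfrak g(Y_{f_\tau})\ \ge\ \frac{\delta\tau}{2\sqrt{1+\tau^2}}\qquad\text{for small }\tau>0 .$$
Since $f_0=u$ is arbitrarily $C^0$-small, this proves (a). When $Y$ is periodic we have $u=0$, which proves (b).

**Contact manifolds of dimension seven.** We construct a suitable Lagrangian $S^1\times Z$ by hand. By Lemma 4.2, after a $C^0$-small deformation, $Y$ contains $S^1\times B^6$ with $d\alpha=\omega_{\rm std}$. The form $\alpha-\lambda_{\rm std}$ is then closed and non-zero on $\partial_t$. Changing the coordinate $t$, we may assume that $\alpha=dt+\lambda_{\rm std}$, where $t$ lies in a circle of some length.

Extend the Lagrangian immersion of $Z$ to a symplectic immersion $\iota:D^*Z\to B^6$ of a small disk bundle $\pi:D^*Z\to Z$. Then
$$\iota^*\lambda_{\rm std}=\lambda_{\rm can}+\pi^*\beta+d\rho,$$
where $\beta$ is a closed 1-form on $Z$ and $\rho$ vanishes on $Z$. Choose a fibration $\varphi:Z\to S^1$ that separates the two preimages of each double point. Scaling $\iota$ makes $\beta$ small, so we may assume that the closed form $\eta=d\varphi+\beta$ is nowhere zero. The map
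$$(t,x)\longmapsto\big(t+\varphi(\pi x)-\rho(x),\ \iota(x)\big)$$
is an immersion that is injective on $0\times Z$. So it embeds a neighborhood of $0\times Z\subset\mathbb R\times T^*Z$ into $Y$. It pulls $\alpha$ back to $dt+\pi^*\eta+\lambda_{\rm can}$.

Let $(r(s),t(s))$, for $s\in\mathbb R/\mathbb Z$, be a small circle around the origin of the plane. Define $L\subset\mathbb R\times Y$ by
$$(s,z)\longmapsto\Big(r(s),\ t(s),\ \big(e^{-r(s)}-1\big)\eta_z\Big).$$
The Liouville form $e^r\alpha$ pulls back to $e^{r(s)}t'(s)\,ds+\eta$. This form is closed, so $L$ is Lagrangian. Since $\eta$ is nowhere zero, $L$ projects to an embedding in $Y$.

Write $e^{r(s)}t'(s)\,ds=A\,ds+dg(s)$. The constant $A$ is the area enclosed by the circle, up to sign, so $A\ne0$. Choose a vector-field on $Z$ on which $\eta$ equals $1$. Its flow $\Psi$ preserves $\eta$. Reparametrize $L$ by $(s,z)\mapsto(s,\Psi^{-g(s)}z)$. The Liouville form then restricts to $A\,ds+\eta$.

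In a Weinstein neighborhood of $L=S^1_s\times Z$, we now have
$$dp_1(\partial_r)=\pm\hat\omega(\partial_r,\partial_s)=\pm A\ne0\qquad\text{along }L .$$
Thus $\{p_1=0\}$ is transverse to $\partial_r$ along $L$. Because $L$ projects injectively, this hypersurface is a graph over an open subset of $Y$ near $L$. The graphing function is $C^0$-small when the circle is small. After shrinking its domain, it extends to a $C^0$-small function on $Y$.

Lemma 4.1 with $k=1$ and Theorem 3.2 now prove (a) in this case. ∎
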